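# Exact and approximate equivalence of robustification and regularization in linear and matrix regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Protecting a regression against worst-case perturbations of the data matrix sometimes amounts to adding a penalty to the loss. Bertsimas and Copenhaver determined when this happens for $\ell_p$ losses and three families of matrix norm balls. In the remaining cases they bounded the robust objective between two penalized objectives whose parameters differ by a power of the sample size. We strengthen both parts of their result.

(a) For every seminorm loss and every compact uncertainty set, we give a necessary and sufficient condition for equivalence. Whenever it fails, there are data on which no shrinkage penalty, convex or not and however tuned, reproduces a robust solution.

(b) For a class of sets containing those three families, we determine the exact factor lost by regularizing instead of robustifying. For $\ell_p$ losses we find the sharp dimension-free bound on this factor. For squared error it is $4/3$, and a single convex problem with no tuning parameter attains it.

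(c) We carry the equivalence criterion and the approximation guarantees over to matrix completion and to Schatten norm losses.

## 1. Introduction

A regression can be stabilized by penalizing its coefficients or by minimizing the worst loss over a set of perturbed data matrices. The two approaches, regularization and robustification, are known to coincide in important cases. Ridge regression and the Lasso both arise from the worst-case approach [1, 6, 15].

Bertsimas and Copenhaver [2] studied the limits of this correspondence. Their main result [2, Theorem 4] concerns the $\ell_p$ loss on $m\ge2$ observations, with perturbations bounded in the entrywise $\ell_q$ norm. The robust objective is the loss plus a penalty exactly when $p\in\{1,q,\infty\}$. Otherwise the best upper and lower bounds of that form have penalties differing by the factor $m^{|1/p-1/q|}$.

This leaves open what happens for other losses and sets. It also leaves open how the *estimators* compare. Two different objectives may have the same minimizers after retuning, and a large gap between two bounds need not mean that regularization is a poor substitute. Our contributions are as follows.

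1. We characterize equivalence for all seminorm losses and all compact uncertainty sets. We show that no weaker correspondence can hold for all data: if a robust solution can always be obtained from some shrinkage penalty, even one chosen after seeing the data, then the objectives are exactly equivalent (Theorem 1).

2. For a class of sets containing the norm balls of [2], we give a formula for the worst-case ratio between the best robust loss on the regularization path and the robust optimum. No other shrinkage penalty has a better ratio (Theorem 2). For $\ell_p$ losses, the factor $m^{|1/p-1/q|}$ implied by [2] is replaced by an explicit constant, which is sharp for every $q\ne p$ (Theorem 3).

3. For least squares we give one penalized problem whose worst-case squared error is always within $4/3$ of optimal (Theorem 4). This covers adversarial training and Wasserstein distributionally robust regression.

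Section 2 treats linear regression, first when equivalence holds and then when it fails. Section 3 treats matrix problems, and Section 4 concludes. The longer proofs are in Appendix A, and Appendix B contains an exact finite-sample computation.

## 2. Linear regression under uncertainty

### 2.1. Seminorms and their dual balls

We write $x'$ for the transpose of $x$, $p^*$ for the conjugate exponent of $p$, and $B_q$ for the unit ball of $\ell_q$ in $\mathbb R^m$. As in [2], $F_q$ is the entrywise $\ell_q$ norm of a matrix and $\sigma_q$ is the Schatten norm.

Throughout, the loss $g$ is a seminorm on $\mathbb R^m$ that is not identically zero. Its dual ball
$$\mathcal B=\{w: w'z\le g(z)\text{ for all }z\}$$
is compact, convex and symmetric. Let $\mathcal E$ be the closure of the set of extreme points of $\mathcal B$, so that $g(z)=\max_{w\in\mathcal E}w'z$. We use three standard facts [10].

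- The subdifferential is $\partial g(z)=\{w\in\mathcal B:w'z=g(z)\}$. If $g$ is differentiable at $z$, then $\nabla g(z)\in\mathcal E$ and $g(z)>0$.
- The exposed points of $\mathcal B$ are dense in $\mathcal E$ (Straszewicz's theorem, [10, Theorem 18.6]).
- The set $\mathcal E$ lies in the relative boundary of $\mathcal B$. Hence $0\notin\mathcal E$, and no point of $\mathcal E$ is a positive multiple of another.

For $g=\ell_p$ with $1<p<\infty$, $\mathcal E$ is the unit sphere of $\ell_{p^*}$. It is $\{\pm1\}^m$ for $p=1$, and it consists of the signed coordinate vectors for $p=\infty$.

### 2.2. Robust and penalized estimators

Fix a non-empty compact set $\mathcal U\subseteq\mathbb R^{m\times n}$ and put
$$R(z,\beta)=\max_{\Delta\in\mathcal U}g(z+\Delta\beta),\qquad \overline h(\beta)=R(0,\beta).$$
The function $R$ is convex and Lipschitz, and $\overline h$ is a seminorm. For data $X\in\mathbb R^{m\times n}$ and $y\in\mathbb R^m$, the nominal and robust losses are
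$$L(\beta)=g(y-X\beta),\qquad F(\beta)=\max_{\Delta\in\mathcal U}g(y-(X+\Delta)\beta)=R(X\beta-y,\beta).$$

A *robust solution* is a minimizer of $F$. One always exists, because $F$ is within $g(y)$ of the seminorm $\beta\mapsto R(X\beta,\beta)$ and is invariant under translation by its kernel. Following [2], robustification is *equivalent* to regularization if $R(z,\beta)=g(z)+\overline h(\beta)$ for all $z$ and $\beta$.

To compare estimators, we need a property that penalized estimators share.

**Definition 1.** A *shrinkage penalty* is a function $P:\mathbb R^n\to\mathbb R\cup\{+\infty\}$ with $P(0)<\infty$ and $P(\theta\beta)\le P(\beta)$ for all $\beta$ and all $\theta\in[0,1]$. A vector $\beta$ *overshoots* on the data $(X,y)$ if $L(\theta\beta)<L(\beta)$ for some $\theta\in[0,1]$.

Norms and their powers, norm constraints, $\ell_0$, SCAD and MCP are shrinkage penalties, with any non-negative weights. A vector that overshoots cannot minimize $L+P$ for any shrinkage penalty $P$, since shrinking it lowers the loss without raising the penalty. The same is true of $L^2+P$.

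#### Relation to adversarial training

With $g=\ell_2$ and each row of $\Delta$ bounded in norm, minimizing $F$ is adversarial training. Ribeiro, Zachariah, Bach and Schön [9] observed that its solution paths can be almost indistinguishable from those of the Lasso. They proved coincidence with the Lasso and ridge regression when the responses are non-negative, the covariates are centered and the solution is small.

For Gaussian covariates, the population adversarial risk has a closed form [14], and Dohmatob and Scetbon [5] approximate it within constant factors by penalized risks. Our bounds hold for every finite data set, and their constants are optimal.

#### Relation to distributionally robust optimization

Wu, Li and Mao [13] characterized the convex scalar losses for which optimization over a Wasserstein ball has the same value as a norm-regularized problem. Huang, Li and Mao [7] study such exact reductions for classes of risk functionals. Theorem 1 differs in that the uncertainty set is arbitrary and its weakest hypothesis involves only minimizers.

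Stefansson, Vävinggren and Ribeiro [12] recently expressed Wasserstein regression with squared loss as a robust problem of the kind considered here. We use their formula in Example 1.

### 2.3. When the two are equivalent

Let
$$s(w,\beta)=\max_{\Delta\in\mathcal U}w'\Delta\beta,\qquad \underline h(\beta)=\min_{w\in\mathcal E}s(w,\beta).$$
Exchanging two maxima, as is usual in robust optimization [1], gives
$$R(z,\beta)=\max_{w\in\mathcal E}\{w'z+s(w,\beta)\}.\tag{1}$$
In particular $\overline h(\beta)=\max_{w\in\mathcal E}s(w,\beta)$. We first find the best additive bounds on $R$.

**Proposition 1.** *For every $\beta$,*
$$\inf_z\{R(z,\beta)-g(z)\}=\underline h(\beta),\qquad \max_z\{R(z,\beta)-g(z)\}=\overline h(\beta).$$
*The maximum is attained at $z$ if and only if some $w\in\mathcal E\cap\partial g(z)$ has $s(w,\beta)=\overline h(\beta)$.*

*Proof.* The claims about the maximum follow directly from (1). Choosing $w\in\mathcal E\cap\partial g(z)$ in (1) gives $R(z,\beta)\ge g(z)+\underline h(\beta)$.

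Now let $w_0$ be an exposed point of $\mathcal B$, say $\partial g(z)=\{w_0\}$. Let $w_\alpha$ attain the maximum in (1) at $(\alpha z,\beta)$, where $\alpha>0$. Then
$$0\le\alpha\,(g(z)-w_\alpha'z)\le s(w_\alpha,\beta)-s(w_0,\beta).$$
The right side is bounded, so $w_\alpha'z\to g(z)$ as $\alpha\to\infty$. By compactness $w_\alpha\to w_0$. Since $R(\alpha z,\beta)-g(\alpha z)\le s(w_\alpha,\beta)$, the infimum is at most $s(w_0,\beta)$. Density of the exposed points finishes the proof. ∎

For the $F_q$ ball of radius $\lambda$ one has $s(w,\beta)=\lambda\|w\|_{q^*}\|\beta\|_{q^*}$. With $g=\ell_p$, Proposition 1 then yields all five parts of [2, Theorem 4]. The next result passes from objectives to estimators. Its proof is in Appendix A.

**Theorem 1.** *For any non-zero seminorm $g$ and any non-empty compact $\mathcal U$, the following are equivalent.*

*(a) Robustification is equivalent to regularization.*

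*(b) For every $\beta$, the function $s(\cdot,\beta)$ is constant on $\mathcal E$.*

*(c) For every $(X,y)$ there is a shrinkage penalty $P$, possibly depending on $(X,y)$, such that $F$ and $L+P$ have a common minimizer.*

*(d) For every $(X,y)$, some robust solution does not overshoot.*

*If these fail, $0\in\mathcal U$ and $\overline h$ is a norm, then the data on which every robust solution overshoots form a non-empty open set.*

Theorem 5 of [2] states that a robust solution can, in some instances, lie off the regularization path of $\overline h$. By Theorem 1 this occurs in *every* non-equivalent setting, and for all shrinkage penalties at once.

Condition (b) is easy to apply. The second part of the following corollary explains why $p=1$ and $p=\infty$ are exceptional in [2].

**Corollary 1.** *(a) Let $g$ be a norm that is differentiable away from $0$. Equivalence holds if and only if, for each $\beta$, the convex hull of $\mathcal U\beta$ is a ball of $g$ centered at $0$, possibly of radius zero.*

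*(b) Let $g$ be a norm invariant under signed permutations of coordinates. Equivalence holds for every $\mathcal U$ invariant under signed permutations of rows if and only if $g(z)=\sum_i a_i|z|_{(i)}$ for some $a_1\ge\dots\ge a_m\ge0$. Here $|z|_{(1)}\ge\dots\ge|z|_{(m)}$ are the sorted absolute entries.*

*Proof.* In (a), $\mathcal E$ is the whole dual unit sphere, and $s(\cdot,\beta)$ is the support function of $\mathcal U\beta$. It is constant on $\mathcal E$ exactly when it is a multiple of the dual norm.

In (b), $g$ has the stated form exactly when $\mathcal E$ is a single orbit of the signed permutations. For invariant $\mathcal U$, the function $s(\cdot,\beta)$ is constant on orbits, which proves sufficiency. If $\mathcal E$ contains two orbits, then for some $k$ the sum $\sum_{i\le k}|w|_{(i)}$ differs between them. This sum equals $s(w,e_1)$ when $\mathcal U$ consists of the matrices $ue_1'$ with $u\in\{0,\pm1\}^m$ having $k$ non-zero entries. ∎

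### 2.4. When the two are not equivalent

We now measure the cost of regularizing when equivalence fails. Say that $\mathcal U$ has *product type* if
$$\mathcal U\beta=h(\beta)K\quad\text{for all }\beta,$$
where $h$ is a norm and $K=-K$ is a compact convex set on which $g$ is not identically zero. The rank-one perturbations used in [2] show that the following balls of radius $\lambda$ have product type.

- The $F_q$ ball has $h=\lambda\|\cdot\|_{q^*}$ and $K=B_q$.
- The $\sigma_q$ ball has $h=\lambda\|\cdot\|_2$ and $K=B_2$.
- The induced ball $\{\Delta:r(\Delta\beta)\le\lambda h_0(\beta)\ \forall\beta\}$, for norms $h_0$ and $r$, has $h=\lambda h_0$ and $K=\{r\le1\}$.

For $t\ge0$ put $\Phi(z,t)=\max_{u\in K}g(z+tu)$, so that $F(\beta)=\Phi(X\beta-y,h(\beta))$. The function $\Phi$ is convex, positively homogeneous, and non-decreasing in $t$.

The *regularization path* is the set of vectors that minimize $L+\rho h$ for some $\rho\ge0$. By Lagrange duality, it is also the set of vectors that minimize $L$ subject to $h\le t$ for some $t\ge0$.

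**Definition 2.** Write $z_1\preceq z_0$ if $z_1$ is the unique minimizer of $g$ on the segment $[z_1,z_0]$. Set
$$\Gamma(g,K)=\sup_{z_1\preceq z_0}\frac{\Phi(z_1,1)}{\Phi(z_0,1)}.$$

By homogeneity, $\Gamma$ does not change when $K$ is rescaled.

**Theorem 2.** *Let $\mathcal U$ have product type, and let $\Gamma=\Gamma(g,K)$.*

*(a) For every $(X,y)$, the regularization path contains a point $\beta$ with $F(\beta)\le\Gamma\min F$.*

*(b) If $1\le\Gamma'<\Gamma$, there are data on which every $\beta$ that does not overshoot has $F(\beta)>\Gamma'\min F$.*

*(c) One has $1\le\Gamma\le2$, with $\Gamma=1$ if and only if equivalence holds.*

*Proof.* (a) Let $\beta_0$ be a robust solution and $t=h(\beta_0)$. If $t=0$, then $\beta_0$ is on the path. Otherwise, among the minimizers of $L$ on $\{h\le t\}$, let $\beta_1$ be the one nearest to $\beta_0$. The segment $[\beta_1,\beta_0]$ is feasible and contains no other minimizer. Hence the residuals $z_i=X\beta_i-y$ satisfy $z_1\preceq z_0$, and
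$$F(\beta_1)\le\Phi(z_1,t)\le\Gamma\,\Phi(z_0,t)=\Gamma F(\beta_0).$$

(b) Choose $z_1\preceq z_0$ with $\Phi(z_1,1)>\Gamma'\Phi(z_0,1)$. Then choose $M>0$ so large that $\Phi(z_1,1)>\Gamma'\Phi(z_0,1+1/M)$. Take vectors $a,b$ with $h(b)=a'b=1$ and $|a'\beta|\le h(\beta)$ for all $\beta$. Set
$$X=M(z_0-z_1)a',\qquad y=M(z_0-z_1)-z_1.$$
If $a'\beta=\tau$, then $X\beta-y=z_1+M(\tau-1)(z_0-z_1)$. For $\tau>1$, the relation $z_1\preceq z_0$ and convexity give $L(\beta)>g(z_1)=L(\beta/\tau)$. So a vector that does not overshoot has $\tau\le1$.

The convex function $f(\tau)=F(\tau b)$ satisfies
$$f(1)=\Phi(z_1,1)>\Gamma'f(1+1/M)\ge f(1+1/M).$$
Hence $f(\tau)\ge f(1)$ for $\tau\le1$. Also $F(\beta)\ge f(a'\beta)$, because $h(\beta)\ge|a'\beta|$. Thus $F(\beta)\ge f(1)>\Gamma'\min F$ whenever $a'\beta\le1$.

(c) Taking $z_1=z_0$ gives $\Gamma\ge1$. Since $K=-K$, we have $\Phi(z,1)\ge\max\{g(z),\Phi(0,1)\}$. So $z_1\preceq z_0$ implies
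$$\Phi(z_1,1)\le g(z_0)+\Phi(0,1)\le2\Phi(z_0,1).$$
Under equivalence, $\Phi(z,1)=g(z)+\Phi(0,1)$ and hence $\Gamma=1$. Conversely, if $\Gamma=1$, then part (a) gives condition (c) of Theorem 1. ∎

So $\Gamma$ is the exact worst-case ratio, for every $n$, $h$ and radius. By part (b), it cannot be improved by switching to another shrinkage penalty, even a data-dependent one.

The bound $\Gamma\le2$ uses only the triangle inequality. We next find the sharp bound for $\ell_p$ losses. For $1<p<\infty$ and $\nu\ge p$, let
$$\phi_1(\nu)=\frac\nu p\left(\frac{(p-1)\nu}{p(\nu-1)}\right)^{p-1},\qquad \phi_2(\nu)=\left(1-\nu^{-1/(p-1)}\right)^{1-p}.$$
On $[p,\infty)$, $\phi_1$ increases from $1$ to $\infty$, while $\phi_2$ exceeds $1$ and decreases. They therefore agree at a unique $\nu_p>p$. Define
$$C_p=\phi_1(\nu_p)=\phi_2(\nu_p).$$

**Theorem 3.** *Let $1<p<\infty$.*

*(a) If $K$ is invariant under sign changes of coordinates, then $\Gamma(\ell_p,K)^p\le C_p$.*

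*(b) For every $q\in[1,\infty]$ with $q\ne p$, one has $\Gamma(\ell_p,B_q)^p\to C_p$ as $m\to\infty$.*

*(c) One has $C_2=4/3$, and $C_p^{1/p}\to2$ as $p\to\infty$.*

For $p=3/2$, $2$ and $3$, the ratio $C_p^{1/p}$ is about $1.085$, $1.155$ and $1.265$. Part (c) shows that the bound $2$ in Theorem 2 is sharp over all losses.

The proof, in Appendix A, adds a multiple of an optimality condition to the objective and bounds the result term by term. This device comes from the analysis of the price of anarchy in congestion games, where $4/3$ also appears [4, 11].

Theorem 2 does not say how to choose the regularization parameter. For least squares there is an explicit rule, and it needs no symmetry beyond $K=-K$.

**Theorem 4.** *Let $g=\ell_2$ and let $\mathcal U$ have product type. Every minimizer $\widehat\beta$ of the convex function*
$$\Psi(\beta)=L(\beta)^2+\frac2{\sqrt3}\,L(\beta)\,\overline h(\beta)+\overline h(\beta)^2\tag{2}$$
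*satisfies*
$$F(\widehat\beta)^2\le\frac43\,\min_\beta F(\beta)^2.$$
*Moreover, $\widehat\beta$ minimizes $L+\rho\overline h$ for some $\rho\in[1/\sqrt3,\sqrt3]$.*

The proof is in Appendix A. By Theorems 2(b) and 3(b), no shrinkage penalty guarantees a constant below $4/3$.

Theorem 4 also ties the radius to the regularization parameter. The range obtained in [2] has ratio $m^{|1/2-1/q|}$ between its endpoints, whereas here an interval of ratio $3$ always contains a parameter achieving the guarantee. An expression like (2), with $\sqrt{2/\pi}$ in place of $1/\sqrt3$, is the Gaussian population risk of [5, 14].

**Example 1.** Consider regression with squared loss over a Wasserstein ball of order $q\in[2,\infty]$ and radius $\lambda$, where only the covariates move and distance is measured by a norm with dual $\|\cdot\|_*$. With $z=X\beta-y$, the worst-case risk is [12, Theorem 1]
$$\frac1m\max\Big\{\sum_i(|z_i|+t_i\|\beta\|_*)^2:\ t\ge0,\ \|t\|_q\le m^{1/q}\lambda\Big\}.$$
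The case $q=\infty$ is adversarial training.

This risk equals $F(\beta)^2/m$ for $K=B_q$ and $h=m^{1/q}\lambda\|\cdot\|_*$. The resulting $\overline h=\sqrt m\,\lambda\|\cdot\|_*$ does not depend on $q$. Hence one estimator, the minimizer of (2), is within $4/3$ of the optimal risk for all orders $q$ simultaneously. It lies on the Lasso path for $\ell_\infty$ perturbations and on the ridge path for $\ell_2$ perturbations. The constant is sharp for each $q>2$ as $m\to\infty$. Appendix B gives the exact ratio for $q=\infty$ at each sample size.

Table 1 collects the results of this section.

| Loss | Uncertainty set | Equivalence if and only if | Sharp bound on $\Gamma$ otherwise |
|---|---|---|---|
| seminorm | product type | $s(\cdot,\beta)$ constant on $\mathcal E$ | $2$ |
| $\ell_2$ | product type | $K$ is a Euclidean ball | $2/\sqrt3$ |
| $\ell_p$ | $F_q$ ball, or induced ball with $r=\ell_q$ | $p\in\{1,q,\infty\}$ | $C_p^{1/p}$ |
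| $\ell_p$ | $\sigma_q$ ball | $p\in\{1,2,\infty\}$ | $C_p^{1/p}$ |

*Table 1. Exact and approximate equivalence for $m\ge2$. The criterion in the first row holds for all compact sets. The criteria in the last two rows are those of [2].*

## 3. Exact and approximate equivalence in matrix estimation

We use the matrix model of [2]. The variable is $X\in\mathbb R^{m\times n}$, the data are $Y\in\mathbb R^{m\times n}$, and
$$L(X)=g(Y-X),\qquad F(X)=\max_{\Delta\in\mathcal U}g(Y-X-\Delta(X)).$$
Here $\mathcal U$ is the set of linear maps $\Delta$ with $r(\Delta(X))\le\lambda h_0(X)$ for all $X$, where $h_0$ and $r$ are matrix norms. Taking $h_0=\sigma_1$ gives the nuclear norm penalty.

Equivalence holds when $r=g$ [2, Theorem 6]. The next result covers perturbations measured in a norm other than the loss, including Schatten norms, for which the problem is not entrywise.

**Proposition 2.** *(a) Let $g=\sigma_p$, $r=\sigma_q$ and $\min(m,n)\ge2$. Equivalence holds if and only if $p\in\{1,q,\infty\}$.*

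*(b) Let $g=\sigma_p$ with $1<p<\infty$, and let $r$ be unitarily invariant. For every $Y$, some $\rho\ge0$ and some minimizer $X$ of $L+\rho h_0$ satisfy $F(X)^p\le C_p\min F^p$.*

*(c) Let $g$ be the Frobenius norm on a non-empty set of observed entries, as in matrix completion, and let $r$ be any norm. Every minimizer $X$ of (2) satisfies $F(X)^2\le\frac43\min F^2$.*

*Proof.* After vectorization, $\mathcal U$ has product type with $h=\lambda h_0$ and $K=\{r\le1\}$.

(a) Here $s(W,X)=\lambda h_0(X)\|W\|_{\sigma_{q^*}}$. For $p=1$, $\mathcal E$ consists of the matrices whose singular values all equal $1$. For $p=\infty$, it consists of the rank-one matrices of norm $1$. In both cases $s(\cdot,X)$ is constant on $\mathcal E$. For $1<p<\infty$, $\mathcal E$ is the unit sphere of $\sigma_{p^*}$, on which $\sigma_{q^*}$ is constant exactly when $q=p$. Now apply Theorem 1.

(b) Let $\mu(Z)$ be the vector of singular values of $Z$ in decreasing order, and suppose $Z_1\preceq Z_0$. The gradient of $\frac1p\|\cdot\|_{\sigma_p}^p$ at $Z_1$ has the singular vectors of $Z_1$ and singular values $\mu_i(Z_1)^{p-1}$ [8]. Its inner product with $Z_0-Z_1$ is non-negative. Von Neumann's inequality $\langle A,B\rangle\le\mu(A)'\mu(B)$ therefore gives
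$$\sum_i\mu_i(Z_1)^{p-1}\big(\mu_i(Z_0)-\mu_i(Z_1)\big)\ge0.$$
Let $U\in K$. By Ky Fan's inequalities [3], $\mu(Z_1+U)$ is weakly majorized by $\mu(Z_1)+\mu(U)$. Summing inequality (5) of Appendix A over $i$, we get
$$\|Z_1+U\|_{\sigma_p}^p\le\|\mu(Z_1)+\mu(U)\|_p^p\le C_p\|\mu(Z_0)+\mu(U)\|_p^p=C_p\|Z_0+\widetilde U\|_{\sigma_p}^p,$$
where $\widetilde U\in K$ has the singular values of $U$ and the singular vectors of $Z_0$. Thus $\Gamma^p\le C_p$, and Theorem 2(a) applies.

(c) Project the residual and $K$ onto the observed entries and apply Theorem 4. ∎

The overshooting examples and lower bounds of Section 2 choose the design matrix freely. We do not claim that the constants in Proposition 2 are sharp for the fixed design of this section.

## 4. Conclusion

For seminorm losses, robustification is either exactly a penalized problem or, on some data, not a shrinkage method at all. For the usual uncertainty sets the second alternative nevertheless costs little: the regularization path comes within a dimension-free factor of the robust optimum, and that factor is now known exactly. Two questions remain. One is to find an explicit tuning rule attaining $C_p$ for $p\ne2$. The other is to determine the sharp constants for the fixed designs of matrix completion and PCA.

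## References

[1] A. Ben-Tal, L. El Ghaoui and A. Nemirovski, *Robust Optimization*, Princeton University Press, 2009.

[2] D. Bertsimas and M. S. Copenhaver, Characterization of the equivalence of robustification and regularization in linear and matrix regression, *European J. Oper. Res.* 270 (2018), 931–942. Statement numbers refer to arXiv:1411.6160.

[3] R. Bhatia, *Matrix Analysis*, Springer, 1997.

[4] J. R. Correa, A. S. Schulz and N. E. Stier-Moses, A geometric approach to the price of anarchy in nonatomic congestion games, *Games Econom. Behav.* 64 (2008), 457–469.

[5] E. Dohmatob and M. Scetbon, Robust linear regression: phase-transitions and precise tradeoffs for general norms, arXiv:2308.00556.

[6] L. El Ghaoui and H. Lebret, Robust solutions to least-squares problems with uncertain data, *SIAM J. Matrix Anal. Appl.* 18 (1997), 1035–1064.

[7] C. Huang, J. Y.-M. Li and T. Mao, When Wasserstein DRO reduces exactly: complete characterizations of projection equivalence and regularization, preprint, Optimization Online, 2026.

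[8] A. S. Lewis, The convex analysis of unitarily invariant matrix functions, *J. Convex Anal.* 2 (1995), 173–183.

[9] A. H. Ribeiro, D. Zachariah, F. Bach and T. B. Schön, Regularization properties of adversarially-trained linear regression, *NeurIPS*, 2023; arXiv:2310.10807.

[10] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[11] T. Roughgarden and É. Tardos, How bad is selfish routing?, *J. ACM* 49 (2002), 236–259.

[12] E. Stefansson, D. Vävinggren and A. H. Ribeiro, Distributionally robust linear regression through the lens of adversarial training, arXiv:2609.39449.

[13] Q. Wu, J. Y.-M. Li and T. Mao, On generalization and regularization via Wasserstein distributionally robust optimization, arXiv:2212.05716.

[14] Y. Xing, R. Zhang and G. Cheng, Adversarially robust estimate and risk analysis in linear regression, arXiv:2012.10278.

[15] H. Xu, C. Caramanis and S. Mannor, Robust regression and Lasso, *IEEE Trans. Inform. Theory* 56 (2010), 3561–3574.

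## Appendix A

### Proof of Theorem 1

Proposition 1 shows that (a) and (b) are equivalent. Taking $P=\overline h$ shows that (a) implies (c), and (c) implies (d) by the observation after Definition 1. We now assume that (a) fails and construct data on which every robust solution overshoots.

Let $\mathcal D$ be the set of pairs $(z,\beta)$ such that $R$ is differentiable at $(z,\beta)$ and $g$ is differentiable at $z$. Its complement has measure zero [10, Theorem 25.5]. At a point of $\mathcal D$ write
$$\nabla R(z,\beta)=(w,\xi),\qquad w_0=\nabla g(z),\qquad c=\xi'\beta.$$
The function $R$ is the maximum of the linear functions $(z,\beta)\mapsto\widetilde w'(z+\Delta\beta)$ over $\widetilde w\in\mathcal E$ and $\Delta\in\mathcal U$. At a point of $\mathcal D$, any maximizing linear function has the same gradient as $R$. Hence $w\in\mathcal E$ and $R(z,\beta)=w'z+c$.

*Step 1. There are a point of $\mathcal D$ and a vector $v\in\mathbb R^m$ with*
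$$c\ne0,\qquad w_0'v>0,\qquad w'v+c<0.\tag{3}$$

If $c<0$ at some point of $\mathcal D$, take $v$ to be a small positive multiple of $z$. This works because $w_0'z=g(z)>0$.

Suppose instead that $c\ge0$ throughout $\mathcal D$. Fix $\theta\in(0,1)$. Whenever $(z,\theta\beta)\in\mathcal D$, the gradient inequality at that point gives $R(z,\beta)\ge R(z,\theta\beta)$. By continuity this holds for all $(z,\beta)$. Letting $\theta\to0$ gives $R(z,\beta)\ge g(z)$ everywhere.

If $w=w_0$ throughout $\mathcal D$, then the Lipschitz function $R(z,\beta)-g(z)$ has zero $z$-gradient almost everywhere. It is then independent of $z$, which is (a). So $w\ne w_0$ at some point of $\mathcal D$. At that point $\partial g(z)=\{w_0\}$, and therefore
$$c=R(z,\beta)-w'z\ge g(z)-w'z>0.$$
The distinct points $w,w_0\in\mathcal E$ are not positive multiples of each other. Hence $v_0=w_0/\|w_0\|_2-w/\|w\|_2$ satisfies $w_0'v_0>0>w'v_0$. A large multiple of $v_0$ satisfies (3).

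*Step 2. The data.* Call the point found in Step 1 $(z_0,\beta_0)$, and set
$$a=\xi/c,\qquad X=va',\qquad y=v-z_0.$$
Then $a'\beta_0=1$. If $a'\beta=\tau$, then $X\beta-y=z_0+(\tau-1)v$, and the gradient inequality for $R$ gives
$$F(\beta)\ge w'\big(z_0+(\tau-1)v\big)+\xi'\beta=F(\beta_0)+(\tau-1)(w'v+c).$$
Thus $F(\beta)\ge F(\beta_0)$ whenever $\tau\le1$. On the other hand, $\tau\mapsto F(\tau\beta_0)$ has derivative $w'v+c<0$ at $\tau=1$, so $F(\beta_0)>\min F$.

Every robust solution $\beta$ therefore has $\tau>1$. For such $\beta$,
$$L(\beta)\ge g(z_0)+(\tau-1)w_0'v>g(z_0)=L(\beta/\tau).$$
So every robust solution overshoots, and (d) fails.

*Step 3. Openness.* Suppose $0\in\mathcal U$ and $\overline h$ is a norm. Then $L\le F$, and any robust solution satisfies
$$\overline h(\beta)\le F(\beta)+L(\beta)\le2F(0)=2g(y).$$
Take a convergent sequence of data sets, each having a robust solution that does not overshoot. These solutions are bounded, so a subsequence converges. By continuity, its limit is a robust solution for the limiting data and does not overshoot. The data sets with such a solution thus form a closed set. ∎

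### Proof of Theorem 3

Differentiation in $x$ shows that
$$\phi_1(\nu)=\max_{x\ge0}\{\nu x^{p-1}-(\nu-1)x^p\},\qquad \phi_2(\nu)=\max_{x\ge0}\{(1+x)^p-\nu x^p\},\tag{4}$$
with respective maximizers
$$x_1=\frac{(p-1)\nu}{p(\nu-1)},\qquad x_2=\frac1{\nu^{1/(p-1)}-1}.$$
For $\nu>p$ we have $0<x_1<1$ and $\phi_1'(\nu)=x_1^{p-1}(1-x_1)>0$. This justifies the monotonicity used to define $C_p$. In parts (a) and (b) we take $\nu=\nu_p$.

(a) We claim that for all $x,a,b\ge0$,
$$(x+b)^p+\nu x^{p-1}(a-x)\le C_p(a+b)^p.\tag{5}$$
With $x$ and $a+b$ fixed, the left side is convex in $b$. It is therefore enough to check $b=0$ and $a=0$. By homogeneity, these two cases are the two formulas in (4).

Let $z_1\preceq z_0$. The derivative of $\|\cdot\|_p^p$ at $z_1$ in the direction $z_0-z_1$ is non-negative, which implies
$$\sum_i|z_{1i}|^{p-1}(|z_{0i}|-|z_{1i}|)\ge0.$$
For $u\in K$, sum (5) over $i$ with $(x,a,b)=(|z_{1i}|,|z_{0i}|,|u_i|)$. We obtain
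$$\|z_1+u\|_p^p\le C_p\sum_i(|z_{0i}|+|u_i|)^p\le C_p\,\Phi(z_0,1)^p,$$
where the last step uses the sign invariance of $K$.

(b) Define $\alpha>0$ by $\alpha^px_1^{p-1}(1-x_1)=x_2^p$. Let $e,f\ge0$ be unit vectors of $\ell_p$ with disjoint supports and with $f\in K$. Put
$$z_0=\alpha e,\qquad z_1=\alpha x_1e+x_2f.$$
By the choice of $\alpha$, the derivative of $\|\cdot\|_p^p$ at $z_1$ in the direction $z_0-z_1$ is zero. Strict convexity then gives $z_1\preceq z_0$. Using the choice of $\alpha$ again,
$$\begin{aligned}\Phi(z_1,1)^p&\ge\|z_1+f\|_p^p=\alpha^px_1^p+(1+x_2)^p\\&=\alpha^p\big[x_1^p+\nu x_1^{p-1}(1-x_1)\big]+\big[(1+x_2)^p-\nu x_2^p\big]=C_p(\alpha^p+1).\end{aligned}$$

In view of (a), it remains to choose $e$, $f$ and a multiple $K$ of $B_q$ so that $\Phi(\alpha e,1)^p\le\alpha^p+1+o(1)$ as $m\to\infty$. Let $k=m-1$, let $d=k^{-1/p}(1,\dots,1,0)'$, and let $e_m$ be the last coordinate vector.

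If $q>p$, take $K=k^{1/q-1/p}B_q$, $e=e_m$ and $f=d$. By Hölder's inequality, the first $k$ coordinates of any $u\in K$ have $\ell_p$ norm at most $1$. Also $|u_m|\le k^{1/q-1/p}$. Hence
$$\Phi(\alpha e,1)^p\le(\alpha+k^{1/q-1/p})^p+1=\alpha^p+1+o(1).$$

If $q<p$, take $K=B_q$, $e=d$ and $f=e_m$. Put $\eta=k^{-1/p}$. For $u\in K$, the set $I=\{i:|u_i|>\eta\}$ has at most $\eta^{-q}$ elements. Writing subscripts for restrictions to sets of coordinates, both $\|d_I\|_p^p$ and $\|u_{I^c}\|_p^p$ are at most $\eta^{p-q}$. The vectors $d_{I^c}$ and $u_I$ have disjoint supports and $\ell_p$ norm at most $1$. Therefore
$$\|\alpha d+u\|_p\le(\alpha^p+1)^{1/p}+(\alpha+1)\eta^{1-q/p},$$
and the last term tends to zero.

(c) For $p=2$, $\phi_1(\nu)=\nu^2/(4(\nu-1))$ and $\phi_2(\nu)=\nu/(\nu-1)$. They agree at $\nu=4$, with value $4/3$. For $p\ge2$, monotonicity gives
$$C_p\ge\min\{\phi_1(2^{p-1}),\phi_2(2^{p-1})\}\ge\frac{2^{p-1}}{3p}.$$
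Also $C_p\le2^p$, by part (b) and Theorem 2(c). Hence $C_p^{1/p}\to2$. ∎

### Proof of Theorem 4

Write $\|\cdot\|$ for the Euclidean norm and $\gamma=1/\sqrt3$. Rescale $K$ and $h$ so that $\max_{u\in K}\|u\|=1$, which makes $h=\overline h$. The function
$$\Psi=(1-\gamma)(L^2+h^2)+\gamma(L+h)^2$$
is convex and coercive. Put
$$z_1=X\widehat\beta-y,\quad \ell=\|z_1\|,\quad t=h(\widehat\beta),\quad A=\ell+\gamma t,\quad B=\gamma\ell+t.$$
The case $\ell=t=0$ is trivial, so assume $A,B>0$.

At $\widehat\beta$, the directional derivatives of $\Psi$ are twice those of the convex function $AL+Bh$. So $\widehat\beta$ minimizes $AL+Bh$, and $\rho=B/A\in[\gamma,1/\gamma]$. This proves the last assertion of the theorem.

Let $\beta_0$ be a robust solution, and put $z_0=X\beta_0-y$, $t_0=h(\beta_0)$ and $F_0=F(\beta_0)$. By the subdifferential sum rule there is a vector $w$ with $\|w\|\le1$ and $z_1=\ell w$ such that $\widehat\beta$ minimizes $Aw'(X\beta-y)+Bh(\beta)$. Hence
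$$Aw'z_0+Bt_0\ge\Psi(\widehat\beta)=\ell^2+2\gamma\ell t+t^2.\tag{6}$$

Choose $u\in K$ with $F(\widehat\beta)=\|z_1+tu\|$, and set
$$\varepsilon=1-\|u\|^2\in[0,1],\qquad d=w'u\le1,\qquad x=(2d-\gamma)\ell-\varepsilon t.$$
Expanding the square gives
$$F(\widehat\beta)^2=\ell^2+\gamma\ell t+t^2+tx.\tag{7}$$

*Step 1. There is a pair $(z,\tau)$ with*
$$\|z\|^2+\tau^2\le F_0^2,\qquad Aw'z+B\tau\ge\Psi(\widehat\beta),\tag{8}$$
*such that either $\tau=0$ or $2u'z\le\varepsilon\tau$.*

Since $K$ contains a pair of opposite unit vectors, $\|z_0\|^2+t_0^2\le F_0^2$. If $2u'z_0\le\varepsilon t_0$, then $(z_0,t_0)$ will do.

Otherwise, consider the line $z=z_0+(t_0-\tau)u$, parametrized by $\tau$. Along it, $2u'z-\varepsilon\tau$ decreases at rate $2-\varepsilon>0$, so it vanishes at some $\tau^*>t_0$. Also along it,
$$\|z\|^2+\tau^2+\tau(2u'z-\varepsilon\tau)=\|z+\tau u\|^2=\|z_0+t_0u\|^2\le F_0^2.$$
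The first inequality in (8) therefore holds at both $\tau=0$ and $\tau=\tau^*$. The function $Aw'z+B\tau$ is affine in $\tau$, and by (6) it is at least $\Psi(\widehat\beta)$ at $t_0\in[0,\tau^*]$. So the second inequality holds at one of the two endpoints.

*Step 2. Reduction to a distance bound.* Let $D$ be the Euclidean distance between $(Aw,B)$ and $\frac43(z,\tau)$. Since $\frac34(A^2+B^2)=\ell^2+3\gamma\ell t+t^2$, the inequalities (8) give
$$\tfrac34D^2\le\tfrac34(A^2+B^2)-2\Psi(\widehat\beta)+\tfrac43F_0^2=\tfrac43F_0^2-(\ell^2+\gamma\ell t+t^2).$$
By (7), it is enough to prove $tx\le\frac34D^2$. This is clear if $x\le0$. If $x>0$, then $\ell>0$, and by homogeneity we may take $\ell=1$. We must then show
$$D\ge2\gamma\sqrt{tx}.$$

*Step 3. The two cases.* Suppose $\tau=0$. Since $\gamma x\le\gamma(2-\gamma)\le1$,
$$D\ge B=\gamma+t\ge2\sqrt{\gamma t}\ge2\gamma\sqrt{tx}.$$

Suppose $2u'z\le\varepsilon\tau$. The vector $(2u,-\varepsilon)$ has length $2-\varepsilon$, and its inner product with $(z,\tau)$ is non-positive. Use the Cauchy–Schwarz inequality and substitute $2d=x+\gamma+\varepsilon t$:
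$$\begin{aligned}(2-\varepsilon)D&\ge2dA-\varepsilon B\\&=(x+\gamma^2t)+\gamma(tx+1-\varepsilon)+\varepsilon\gamma t^2\\&\ge2\gamma\sqrt{tx}+2\gamma\sqrt{(1-\varepsilon)tx}\\&\ge(2-\varepsilon)\,2\gamma\sqrt{tx}.\end{aligned}$$
This completes the proof. ∎

## Appendix B

We compute the exact ratio for adversarial training on $m$ observations. The claim is that
$$\Gamma(\ell_2,B_\infty)^{-2}=1-\Big(1-\frac1m\Big)\max_{T\ge1}\frac{T^2-1}{T^2(T+m^{-1/2})^2}.\tag{9}$$

Put $c=m^{-1/2}$ and $K=cB_\infty$, so that $\Phi(z,1)^2=\|z\|_2^2+2c\|z\|_1+1$. Fix $z_0$ and let $a=\|z_0\|_2$.

The relation $z_1\preceq z_0$ means $z_1'(z_0-z_1)\ge0$, that is, $\|z_1-z_0/2\|_2\le a/2$. The maximum of $\Phi(z_1,1)$ over this ball is
$$T=\Phi(z_0/2,1)+a/2\ge1.$$
Squaring $T-a/2$ gives $T^2-aT=c\|z_0\|_1+1$. It follows that
$$\Phi(z_0,1)^2=T^2+(T-a)^2-1.$$

Since $\|z_0\|_1\ge a$, we have $T-a\ge(cT+1)/(T+c)>0$. Equality holds when $z_0$ is a multiple of a coordinate vector, and every $T\ge1$ arises from such a $z_0$. Finally,
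$$\Big(\frac{cT+1}{T+c}\Big)^2-1=-\frac{(1-c^2)(T^2-1)}{(T+c)^2}.$$
Minimizing $\Phi(z_0,1)^2/T^2$ therefore gives (9).

The right side of (9) equals $1$ when $m=1$. As $m\to\infty$ it tends to $3/4$, in agreement with Theorem 3.
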